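# Digital functions at primes in arbitrary number fields

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K$ be a number field of degree $d$ with ring of integers $\mathcal O$. Put $V=K\otimes\mathbb R$ and $e(y)=\exp(2\pi i\operatorname{Tr}y)$. Let $(q,\mathcal D)$ be a number system with the finiteness property: all conjugates of $q$ have modulus $>1$, the set $\mathcal D\ni0$ represents $\mathcal O/q$, and every element of $\mathcal O$ has a finite expansion.

Write $Q=\#\mathcal D$ and $\mathcal N_k=\{\sum_{j<k}x_jq^j:x_j\in\mathcal D\}$. Each $x\in\mathcal O$ is uniquely
$$x=[x]_k+q^kT_kx,\qquad [x]_k\in\mathcal N_k,\quad T_kx\in\mathcal O .$$
Put $f_k(x)=f([x]_k)$. A *prime* is an element generating a nonzero prime ideal. We write $\mu_K(x)$ for the Möbius function of the ideal $(x)$, with $\mu_K(0)=0$. For $g$ on $\mathcal N_k$, the norms $\|g\|_p$ use the uniform probability measure, and
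$$\|g\|_F=\sup_{\theta\in V}\big|\mathbb E_{x\in\mathcal N_k}g(x)e(\theta x)\big|.$$

The hypotheses of Mauduit–Rivat and Drappeau–Hanna on a function $|f|\le1$ are as follows.

* **Carry property.** For $\rho\le k$ and all $\kappa$, all but $O(Q^{k-\eta_1\rho})$ elements $v\in\mathcal N_k$ satisfy
$$f(x+u_2)\overline{f(x)}=f_{\kappa+\rho}(x+u_2)\overline{f_{\kappa+\rho}(x)}\qquad(x=u_1+q^\kappa v)$$
for all $u_1,u_2\in\mathcal N_\kappa$.
* **Fourier property with parameter $c$.** Uniformly for $\theta\in V$ and $\kappa\le ck$, we have $\mathbb E_{v\in\mathcal N_k}f(q^\kappa v)e(\theta v)\ll Q^{-\gamma(k)}$. Here $\gamma$ is non-decreasing and $0\le\gamma(k)\le k/2$.

Let $\eta_2\in(0,1]$ be a carry constant of $(q,\mathcal D)$, as in Lemma 1.

### Previous results

Over $\mathbb Z$, Mauduit and Rivat [MR1, MR2] treated the sum of digits of primes, and then all functions with both properties and $c\ge10$. Möbius orthogonality over $\mathbb Z$ is known for Walsh functions [B], automatic sequences [Mü] and $q$-semimultiplicative sequences [K]. The sum of digits of Gaussian primes is treated in [DRS, Mo].

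The best result I know for general number fields is Theorem 3 of Drappeau–Hanna [DH]. Let $\vartheta,\Theta$ be the minimum and maximum of $d\log|\sigma q|/\log Q$ over embeddings $\sigma$. **If $\mathcal O$ is principal and $c\ge20\Theta/\vartheta$**, then
$$\sum_{p\in\mathcal N_\lambda}f(p)\ll\lambda^CQ^{\lambda-\delta\gamma(\vartheta\lambda/100\Theta)},\qquad \delta\asymp\frac{\eta_1\eta_2}{d}\min(\eta_1\eta_2,\vartheta).$$
I know of no later improvement, though I could not search the literature.

### New results

All three theorems hold in **every** number field.

**Theorem 1.** Suppose $|f|\le1$ has the Carry property and the Fourier property with $c=0$. Put $\eta=\min(\eta_1,\eta_2)$. Then, uniformly in $\theta\in V$,
$$\sum_{p\in\mathcal N_\lambda}f(p)e(\theta p)\ll\lambda^CQ^{\lambda-\frac{\eta}{160}\gamma(\lfloor\lambda/5\rfloor)}.$$

This removes the class number hypothesis and all shifted Fourier hypotheses. The saving is linear in $\eta$ and has no further dependence on $d,\vartheta,\Theta$.

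The hypotheses can be weakened much more. For $W,A\ge1$, call $f:\mathcal N_\lambda\to\mathbb C$ **$(W,A)$-splittable** if $|f|\le1$ and the following holds. For each $0\le k\le\lambda$ and $0<\varepsilon\le1$, there is $\tilde f$ with $\|f-\tilde f\|_2\le\varepsilon$ such that the matrix
$$\big(\tilde f(u+q^kv)\big)_{u\in\mathcal N_k,\ v\in\mathcal N_{\lambda-k}}$$
has rank at most $W\varepsilon^{-A}$. We call this the rank of $\tilde f$ at the cut $k$.

Functions with the Carry property are splittable (Lemma 4). So is the output, bounded by $1$, of any automaton with $S$ states reading the digits in either direction. Indeed only the state passes across a cut, so the rank is at most $S+1$, counting the column $v=0$ separately.

**Theorem 2.** There is $\delta=\delta(K,q,\mathcal D,A)>0$ such that every $(W,A)$-splittable $f$ satisfies
$$\sum_{p\in\mathcal N_\lambda}f(p)\ll W\lambda^CQ^\lambda\|f\|_F^{\delta}.$$

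Thus a Fourier bound at the single scale $\lambda$ suffices. For the Möbius function, no Fourier bound is needed.

**Theorem 3.** For every $B>0$, every $(W,A)$-splittable $f$ satisfies
$$\sum_{x\in\mathcal N_\lambda}\mu_K(x)f(x)\ll_{A,B} WQ^\lambda\lambda^{-B}.$$

In particular, $\mu_K$ is orthogonal to every automatic sequence, as predicted in [DH, §1.2]. The constant in Theorem 3 is ineffective. Theorems 2 and 3 use the finiteness property only through Lemma 1, so they also hold for ordinary base $q$ expansions of natural numbers.

**Method.** Removing high digits by van der Corput's inequality is the idea of Mauduit and Rivat. The main new step follows it. We complete the sum modulo $q^b$ and obtain a correlation between a function and a nearly uniform *dilate* of it. One more cut in the digits turns this into an additive autocorrelation (Lemma 7).

## 2. Preliminaries

Assume $\lambda$ is large and put $X=Q^\lambda$. Constants may depend on $K,q,\mathcal D$ and on the constants in the Carry and Fourier properties. We write $Y\lesssim Z$ for $Y\ll\lambda^CZ$. The absolute norm is $N$, and $\tau$ counts ideal divisors.

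On $V$ put $\|y\|=\max_\sigma|\sigma y|$. The letter $\Omega$ denotes a ball about $0$ of bounded radius, which may change between occurrences. Put $B_k(\mathfrak a)=\mathfrak a\cap q^k\Omega$ and $B_k=B_k(\mathcal O)$. Since $\|q^{-1}\|<1$, we have $\mathcal N_k\subset B_k$. Conversely, $T_k$ maps $B_k$ into a fixed finite set, so $B_k\subset\mathcal N_{k+J}$ with $J=O(1)$.

We use four standard facts. In (F2), (F4) and Lemma 2, $\mathfrak a$ belongs to a fixed finite set of fractional ideals.

**(F1)** For any fractional ideal $\mathfrak a$ and $y\in V^\times$, the set $y\Omega$ contains $O(Ny/N\mathfrak a)$ nonzero points of $\mathfrak a$. Any translate contains $O(1+Ny/N\mathfrak a)$ points. Indeed, the points of $y^{-1}\mathfrak a$ are $(N\mathfrak a/Ny)^{1/d}$-separated.

**(F2)** By Dirichlet's unit theorem, any $y\in V^\times$ has a unit multiple whose conjugates all have size $\asymp(Ny)^{1/d}$. Also, for $k\le\lambda$, a nonzero element has $\lesssim1$ associates in $B_k(\mathfrak a)$. Hence $B_k(\mathfrak a)$ has $\lesssim Y$ nonzero elements of norm at most $Y$, and $\sum_{0\ne x\in B_k(\mathfrak a)}1/Nx\lesssim1$.

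**(F3)** Write $N(s,q^l)$ for the norm of $(s)+(q^l)$. Applying (F1) to each divisor of $q^l$ gives, for $l\le\lambda$,
$$\mathbb E_{u,u'\in\mathcal N_k}1_{u\ne u'}N(u-u',q^l)\ll\tau(q^l)\lesssim1.$$

**(F4)** Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on a sufficiently large ball and $\hat\Phi$ supported in a sufficiently small ball $\Omega_0$. The sum $\sum_{x\in\mathfrak a}\Phi(x/q^k)e(\theta x)$ is $O(Q^k)$. By Poisson summation it vanishes unless $\theta\in\mathfrak a^\vee+q^{-k}\Omega_0$, where $\mathfrak a^\vee=\mathfrak a^{-1}\mathcal O^\vee$ is the trace dual.

**Lemma 1** ([DH, Lemma 8]). There is $\eta_2\in(0,1]$ with the following property. For $0\le\rho\le k$, the set
$$E(k,\rho)=\{x\in\mathcal O:\ T_k(x+y)\ne T_kx\text{ for some }y\in B_{k-\rho}\}$$
is periodic modulo $q^k$ and has density $O(Q^{-\eta_2\rho})$.

The statement in [DH] has $y\in\mathcal N_{k-\rho}$. This is equivalent, because $B_j\subset\mathcal N_{j+J}$.

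**Lemma 2.** Let $j\ge0$ and $\lambda/20\le k\le\lambda$. Suppose $\mathcal X\subset\mathfrak a\setminus\{0\}$ consists of elements of norm $O(X)$, and $\mathcal X-\mathcal X\subset q^jB_k(\mathfrak a)$. For fixed $B$,
$$\sum_{x\in\mathcal X}\tau(x\mathfrak a^{-1})^B\lesssim Q^k.$$

*Proof.* We use the device of van der Corput and Landreau. The part of $x\mathfrak a^{-1}$ supported on primes dividing $q$ has $\lesssim1$ divisors. Factor the rest into primes, and merge two factors whenever their product has norm at most $Q^k$. This leaves $O(1)$ factors, each prime or of norm at most $Q^k$.

So $\tau(x\mathfrak a^{-1})^B\lesssim\tau(\mathfrak e)^{O(1)}$ for some divisor $\mathfrak e$ coprime to $q$ with $N\mathfrak e\le Q^k$. By (F1), each $\mathfrak e$ occurs for $O(Q^k/N\mathfrak e)$ elements $x$. Sum over $\mathfrak e$. ∎

We identify $\mathcal N_k$ with the group $\mathcal O/q^k$, and write $\hat g$ for normalized Fourier coefficients on this group. Cutting the digit positions into consecutive blocks identifies $\mathcal N_\lambda$, as a set, with a product of such groups. A *block character* is a product of characters of the blocks.

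**Lemma 3.** Let $\chi$ be a block character with at most four blocks, and let $l\ge0$ be an integer. Outside a set of density $O(Q^{-\eta_2l})$, $\chi$ equals a function $\sum_\theta c_\theta e(\theta x)$ that is bounded by $1$ and has $\sum|c_\theta|\le Q^{2l}$. Moreover, if $\|F\|_2,\|g\|_2\le1$, then
$$|\mathbb E\,F\chi|\ll\|F\|_F^{\eta_2/5},\qquad \|g\|_F\ll\|\hat g\|_\infty^{\eta_2/5}.\tag{1}$$

*Proof.* For $\phi(x)=e(\theta[x]_k)$ and $l\le k$, put
$$\phi^*(x)=\mathbb E_{y\in\mathcal N_{k-l}}\phi(x+y)e(-\theta y).$$
Then $|\phi^*|\le1$, and $\phi^*=\phi$ outside $E(k,l)$. By Cauchy–Schwarz and Parseval, the Fourier coefficients of $\phi^*$ modulo $q^k$ have $\ell^1$ norm at most $Q^{l/2}$. For $l>k$ take $\phi^*=\phi$.

A block character is a product of at most four such $\phi$, which proves the first claim. We also obtain
$$|\mathbb EF\chi|\ll Q^{2l}\|F\|_F+Q^{-\eta_2l/2},\qquad \|g\|_F\ll Q^{l/2}\|\hat g\|_\infty+Q^{-\eta_2l/2}.$$
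Optimizing $l$ gives (1). ∎

**Lemma 4.** Let $f$ have the Carry property and let $k+\rho\le l$. There is a function $H$ with $|H|=1$ such that, for $v\in\mathcal N_{l-k}$ outside a set of density $O(Q^{-\eta_1\rho})$,
$$f(u+q^kv)=H(v)f(u+q^k[v]_\rho)\qquad\text{for all }u\in\mathcal N_k.$$
The right side has rank at most $Q^\rho$. In particular, $f$ is $(O(1),\max(1,2/\eta_1))$-splittable.

*Proof.* Choose $J=O(1)$ with $\mathcal N_k-\mathcal N_k\subset\mathcal N_{k+J}$. We may assume $\rho\ge J$. Apply the Carry property with $\kappa=k+J$, with $\rho-J$ in place of $\rho$, and with $u_1=u'+q^k[v]_J$ and $u_2=u-u'$.

For non-exceptional $v$, the vectors $y_u=f(u+q^kv)$ and $y'_u=f(u+q^k[v]_\rho)$ satisfy $y_u\overline{y_{u'}}=y'_u\overline{y'_{u'}}$ for all $u,u'$. So they differ by a unimodular scalar. For splittability, note also that if $k+\rho>\lambda$, the matrix has fewer than $Q^\rho$ columns. ∎

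## 3. Type I and type II weights

Write $\langle w,f\rangle=\mathbb E_{x\in\mathcal N_\lambda}w(x)f(x)$ and $U=X^{1/5}$.

A **type I weight** is $w(x)=\omega(x)\sum_{\mathfrak m\ni x}\varphi(\mathfrak m)$. Here $|\omega|\le1$ is periodic modulo $q^2$, and $|\varphi|\le\tau$ is supported on ideals coprime to $q$ of norm at most $U$.

A **type II weight** is $w(x)=\sum_{mn=x}\alpha_m\beta_n$, where:

* $m\in B_\mu(\mathfrak c)$ and $n\in B_\nu(\mathfrak c^{-1})$ are nonzero, $\mu+\nu=\lambda$, and $\lambda/11\le\mu\le\nu$;
* $\mathfrak c$ lies in a fixed finite set of fractional ideals coprime to $q$;
* $|\alpha_m|\le\tau(m\mathfrak c^{-1})$ and $|\beta_n|\le\tau(n\mathfrak c)$, and $\beta_n=0$ unless $n$ is coprime to $q$.

For a type II weight, (F2) gives $w^*(x):=\sum_{mn=x}|\alpha_m\beta_n|\lesssim\tau(x)^3$. Suppose a set $E$ of density $\varepsilon$ and a function $G$ with $\|G\|_2\ll1$ are periodic modulo $q^\lambda$. Then Hölder's inequality and Lemma 2 give
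$$X^{-1}\sum_{x\in E}w^*(x)|G(x)|\lesssim\varepsilon^{1/4}.\tag{2}$$
Likewise $\|w\|_2\lesssim1$.

**Lemma 5.** On $B_\lambda$, both $\mu_K$ and the indicator of the primes are the sum of:

* a type I weight;
* a linear combination of type II weights, whose coefficients have $\ell^1$ norm $\lesssim1$;
* an error of $\ell^1$ norm $\lesssim X^{1/2}$.

For the primes, we may take $\mu\ge\lambda/5$.

*Proof.* **Primes.** We use Vinogradov's sieve decomposition, as in [DH, §6.1]. Let $X'\asymp X$ bound the norms on $B_\lambda$. List the prime ideals $\mathfrak p_1,\dots,\mathfrak p_L$ not dividing $q$ of norm at most $\sqrt{X'}$. Unless $Nx\le\sqrt{X'}$, the indicator equals
$$1_{(x,q)=1}\sum_{\mathfrak e\mid x,\ \mathfrak e\mid\mathfrak p_1\cdots\mathfrak p_L}\mu_K(\mathfrak e).$$
The exceptions give an acceptable error by (F2). The terms with $N\mathfrak e\le U$ form a type I weight.

Otherwise write $\mathfrak e=\mathfrak m\mathfrak e'$, where $\mathfrak m$ is the shortest initial product of the prime factors of $\mathfrak e$ having norm $>U$. Then $U<N\mathfrak m\ll X^{7/10}$. Apart from $\mathfrak m\mathfrak e'\mid x$, the only condition linking the two factors is $i<j$. Here $i$ is the last index in $\mathfrak m$ and $j$ is the first in $\mathfrak e'$, with $j=L+1$ if $\mathfrak e'=(1)$.

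Fourier expansion of an interval modulo $2L+2$ separates $i$ from $j$ at a cost $O(\lambda)$. We obtain convolutions $\sum_{\mathfrak m\mathfrak n=(x)}\varphi_1(\mathfrak m)\varphi_2(\mathfrak n)$ over ideals coprime to $q$, with $|\varphi_i|\le\tau$.

**Möbius.** Let $\chi_0$ be the indicator of ideals coprime to $q$. Split $\mu_K\chi_0=M_1+M_2$ according as the norm is at most $X^{1/10}$ or larger. Let $M_0$ be the restriction of $\mu_K$ to divisors of $q$. Vaughan's identity gives
$$\mu_K=M_0*\big(2M_1-M_1*M_1*\chi_0+M_2*M_2*\chi_0\big).\tag{3}$$
The first term is an acceptable error. The second is of type I, with $\omega(x)$ the Möbius function of the $q$-part of $(x)$. In the third, take $\varphi_1=M_2$ and $\varphi_2=M_2*\chi_0$, and fix the divisor $\mathfrak d\mid q$ coming from $M_0$. Here $X^{1/10}<N\mathfrak m\ll X^{9/10}$.

**From ideals to elements.** In both cases, restrict $\mathfrak m$ to one ideal class and to $Q^{k-1}<N\mathfrak m\le Q^k$. If $\mathfrak d$ is present, absorb it into $\mathfrak m$ when $k\le\lambda/2$, and into $\mathfrak n$ otherwise.

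Choose a fixed representative $\mathfrak c$, coprime to $q$, of the class of $\mathfrak m^{-1}$. By (F2), choose for each $\mathfrak m$ one generator $m$ of $\mathfrak m\mathfrak c$ with all $|\sigma(m/q^k)|\asymp1$. Each $x\in\mathfrak m\cap B_\lambda$ is then uniquely $mn$ with $n\in B_{\lambda-k}(\mathfrak c^{-1})$, and $n\mathfrak c=\mathfrak n$. If $k>\lambda/2$, exchange $m$ with $n$ and $\mathfrak c$ with $\mathfrak c^{-1}$. ∎

**Proposition 6.** Let $w$ be of type I. Then $\|w\|_2\lesssim1$. Suppose $\|f\|_2\le1$ and $\|f-\tilde f\|_2\le\varepsilon\ll1$, where $\tilde f$ has rank at most $r$ at the cut $k=\lfloor\lambda/2\rfloor$. Then, for $R\ge1$,
$$|\langle w,f\rangle|\lesssim R\|f\|_F+(r/R)^{1/2}+\varepsilon.$$

*Proof.* For $\xi\in K/\mathcal O^\vee$, let $\mathfrak r=\mathfrak r(\xi)=\{x\in\mathcal O:x\xi\in\mathcal O^\vee\}$ be its conductor. Orthogonality gives
$$w(x)=\omega(x)\sum_\xi c_\xi e(\xi x),\qquad c_\xi=\sum_{\mathfrak r\mid\mathfrak m}\frac{\varphi(\mathfrak m)}{N\mathfrak m}\lesssim\frac{\tau(\mathfrak r)}{N\mathfrak r}.\tag{4}$$
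The conductors that occur are coprime to $q$ and have norm at most $U$. Each belongs to at most $N\mathfrak r$ frequencies.

A nonzero difference of lifts of two frequencies has norm $\gg U^{-2}$, and $Q^kU^{-2}\to\infty$. By (F4), these characters are therefore orthogonal for the weight $\Phi(x/q^j)$ when $j\ge k$. This gives the large sieve inequality on $\mathcal N_j$ and its dual:
$$\Big\|\sum_\xi z_\xi e(\xi\,\cdot)\Big\|_2^2\ll\sum_\xi|z_\xi|^2,\qquad \sum_\xi|\mathbb E\,g(x)e(\xi x)|^2\ll\|g\|_2^2.$$

Split $w=w^\sharp+w^\flat$ according as $N\mathfrak r\le R$ or not. Expanding $\omega$ in characters gives $|\langle w^\sharp,f\rangle|\lesssim R\|f\|_F$. The first large sieve inequality gives $\|w\|_2,\|w^\flat\|_2\lesssim1$.

Multiplication by $q^k$ permutes the frequencies of each conductor. So Cauchy–Schwarz and the second inequality give, for a product function at the cut $k$,
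$$|\langle w^\flat,g\otimes g'\rangle|\lesssim R^{-1/2}\|g\|_2\|g'\|_2.$$
The singular value decomposition now gives $|\langle w^\flat,\tilde f\rangle|\lesssim(r/R)^{1/2}$. Finally, $|\langle w^\flat,f-\tilde f\rangle|\lesssim\varepsilon$. ∎

## 4. Type II sums: the low digits

For $G$ on $\mathcal O/q^b$ and $t\in(\mathcal O/q^b)^\times$, define
$$D_G(t)=\max_\psi\big|\mathbb E_xG(tx)\overline{G(x)}\psi(x)\big|,\qquad \Delta(G)=\big(\mathbb E_tD_G(t)^4\big)^{1/4},$$
where $\psi$ runs over additive characters.

**Lemma 7.** Let $1\le a\le b\le\lambda$, and suppose
$$G(u+q^av)=\sum_{s=1}^Sp_s(u)g_s(v)\qquad(u\in\mathcal N_a,\ v\in\mathcal O/q^{b-a}),$$
with $|p_s|\le1$, $\|g_s\|_2\le1$ and $\|\hat g_s\|_\infty\le\zeta$. Then
$$\Delta(G)\lesssim S^2\big(Q^{-a/4}+\zeta^{1/2}\big).$$

*Proof.* By the triangle inequality, it suffices to take one term $p\otimes g$ from $G(tx)$ and one term $p'\otimes g'$ from $G(x)$. The average over $x$ is then
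$$\mathbb E_v\,\overline{g'(v)}\psi(q^av)\ \mathbb E_u\,p([tu]_a)\overline{p'(u)}\psi(u)\,g\big(tv+T_a(tu)\big).$$
Let $D(t)$ be its maximum modulus over $\psi$. Put $\Gamma(y)=\mathbb E_vg(v+y)\overline{g(v)}$. Then $|\Gamma|\le1$ and $\mathbb E|\Gamma|^2=\sum|\hat g|^4\le\zeta^2$.

Since $v\mapsto tv$ is a bijection, Cauchy–Schwarz in $v$ and then in $(u,u')$ gives
$$D(t)^4\le\mathbb E_{u,u'}\big|\Gamma\big(T_a(tu)-T_a(tu')\big)\big|^2.$$
The terms $u=u'$ contribute at most $Q^{-a}$.

The map $t\mapsto t+q^az$ permutes the units and adds $z(u-u')$ to the argument of $\Gamma$. For uniform $z$, this increment is uniform on a subgroup of index $N(u-u',q^{b-a})$. So the average over $t$ of a term with $u\ne u'$ is at most $N(u-u',q^{b-a})\zeta^2$. By (F3), $\mathbb E_tD(t)^4\lesssim Q^{-a}+\zeta^2$. ∎

Given a type II weight, fix $z_0\in\mathcal O\cap\mathfrak c\cap\mathfrak c^{-1}$ coprime to $q$, depending only on $\mathfrak c$. Since $\mathfrak c$ is coprime to $q$, reduction identifies $\mathfrak c^{\pm1}/q^b\mathfrak c^{\pm1}$ with $\mathcal O/q^b$.

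**Proposition 8.** Let $w$ be of type II, $\rho\ge0$, and $k=\mu+2\rho\le b\le3\lambda/4$. Let $G$ be periodic modulo $q^b$, with $\|G\|_2\le1$ and $|G(0)|^2\le Q^\mu$. If $F(x)=G(x)H(T_kx)e(\theta x)$ with $|H|\le1$, then
$$|\langle w,F\rangle|\lesssim Q^{-\eta_2\rho/4}+Q^{5(b-\mu)/8}\Delta(G)^{1/2}.$$

*Proof.* Set $H=0$ outside $\mathcal N_{\lambda-k}$, so that $X\langle w,F\rangle=\sum_{m,n}\alpha_m\beta_nF(mn)$.

For $r\in z_0\mathcal N_\rho$, we have $T_k(mn)=T_k(m(n-r))$ unless $mn\in E(k,\rho)$. By (2), replacing $H(T_k(mn))$ by $\mathbb E_rH(T_k(m(n-r)))$ costs $\lesssim XQ^{-\eta_2\rho/4}$. Call the new sum $\Sigma$. Substitute $n\mapsto n+r$ and apply Cauchy–Schwarz in $(m,n)$. This removes $H$ and gives
$$|\Sigma|^2\lesssim X\sum_n\sum_{m\in\mathfrak c}\Psi(m/q^\mu)\big|\mathbb E_r\,\beta_{n+r}G(m(n+r))e(\theta mr)\big|^2,\tag{5}$$
where $\Psi\ge0$ is a fixed smooth compactly supported majorant of $\Omega$. Expand the square, with variables $r,r'$.

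*Diagonal terms.* Lemma 2, applied in each class modulo $q^b$, gives
$$\sum_{m,n}\Psi(m/q^\mu)|\beta_n|^2|G(mn)|^2\lesssim Q^\nu|G(0)|^2+\sum_{0\ne x\in B_\lambda}\tau(x)^3|G(x)|^2\lesssim X.$$
So the terms $r=r'$ contribute $\lesssim X^2Q^{-\rho}$ to (5).

*Off-diagonal terms.* Put $s=r-r'\ne0$ and rename $n+r'$ as $n$. We need only consider those $n$ for which $n$ and $n+s$ are units modulo $q^b$. The substitution $x=mn$ shows that all Fourier coefficients of
$$m\mapsto G(m(n+s))\overline{G(mn)}$$
on $\mathfrak c/q^b\mathfrak c$ are bounded by $D_G(1+s/n)$. By Poisson summation and (F1), the sum over $m$ is
$$\ll Q^\mu D_G(1+s/n)\sum_{\xi\in q^{-b}\mathfrak c^\vee}|\hat\Psi(q^\mu(\xi-\theta s))|\ll Q^bD_G(1+s/n).$$

Each class modulo $q^b$ contains $O(1+Q^{\nu-b})=O(Q^{\nu-\mu})$ values of $n$. Hence each $t$ equals $1+s/n$ for $O(Q^{\nu-\mu}N(s,q^b))$ values of $n$. Hölder's inequality gives
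$$\sum_n|\beta_n\beta_{n+s}|D_G(1+s/n)\lesssim Q^{\nu+(b-\mu)/4}N(s,q^b)^{1/4}\Delta(G).$$
By (F3), the off-diagonal terms contribute $\lesssim X^2Q^{5(b-\mu)/4}\Delta(G)$ to (5). ∎

## 5. Proof of Theorem 1

Put $\gamma=\gamma(\lfloor\lambda/5\rfloor)\le\lambda/10$ and $\rho=\lfloor\gamma/40\rfloor$. By Lemma 5, it suffices to show $|\langle w,fe(\theta\,\cdot)\rangle|\lesssim Q^{-\eta\gamma/160}$ for each weight $w$ occurring there.

For type I, Lemma 4 and Proposition 6 with $R=Q^{2\rho}$ give the sufficient bound
$$Q^{2\rho-\gamma}+Q^{-\rho/2}+Q^{-\eta_1\rho/2}.$$

For type II we have $\mu\ge\lambda/5$. Put
$$k=\mu+2\rho,\qquad b=\mu+3\rho,\qquad a=\lfloor2\gamma/3\rfloor+1.$$
Then $a+\rho\le b\le3\lambda/4$.

For $s\in\mathcal N_\rho$, choose $u_s\in\mathcal N_a$ maximizing $|f(u_s+q^as)|$. Define
$$p_s(u)=\frac{f(u+q^as)}{f(u_s+q^as)},\qquad g_s(v)=1_{[v]_\rho=s}\,f_b(u_s+q^av),$$
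with $p_s=0$ if the denominator vanishes. Let $G=\sum_sp_s\otimes g_s$, so $|G|\le1$.

Apply Lemma 4 at the cut $k$ in $\mathcal N_\lambda$, and at the cut $a$ in $\mathcal N_b$. Outside a set of density $O(Q^{-\eta_1\rho})$, this gives
$$f(x)=H(T_kx)f_b(x)=H(T_kx)G(x).$$

Detecting the congruence $x\equiv u_s+q^as\pmod{q^{a+\rho}}$ by characters gives
$$\|\hat g_s\|_\infty\le Q^a\big\|f|_{\mathcal N_b}\big\|_F\ll Q^{-\gamma/3}.$$
So $\Delta(G)\lesssim Q^{2\rho-\gamma/6}$ by Lemma 7. By (2) and Proposition 8,
$$|\langle w,fe(\theta\,\cdot)\rangle|\lesssim Q^{-\eta\rho/4}+Q^{23\rho/8-\gamma/12}\ll Q^{-\eta\gamma/160}.\qquad∎$$

## 6. Type II sums: the high digits

**Proposition 9.** Let $w$ be of type II, $0\le h\le\lambda/100$ and $k=\lambda-3h$. Let $G$ be periodic modulo $q^k$, depend only on $T_\mu x$, and satisfy $\|G\|_2\le1$. If $F(x)=G(x)H(T_kx)e(\theta x)$ with $|H|\le1$, then
$$|\langle w,F\rangle|\lesssim Q^{-\eta_2h/4}+Q^{h/2}\|\hat G\|_\infty.$$

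*Proof.* Let $G^*(x)$ be the average of $G(x+y)$ for the probability measure on $\mathcal O$ proportional to $\Phi(y/q^{\mu-2h})$. By rapid decay, this measure has mass $O(Q^{-h})$ outside $B_{\mu-h}$. Also $G(x+y)=G(x)$ for $y\in B_{\mu-h}$ and $x\notin E(\mu,h)$. By (2) and Cauchy–Schwarz, replacing $G$ by $G^*$ costs $\lesssim Q^{-\eta_2h/4}$. By (F4),
$$G^*(x)=\sum_{\xi\in\Xi}c_\xi e(\xi x),\qquad \Xi\subset q^{-k}\mathcal O^\vee\cap q^{2h-\mu}\Omega,$$
where $\sum|c_\xi|^2\le1$ and $|c_\xi|\le\|\hat G\|_\infty$.

Now argue as for (5), but shift $m$ by $r\in z_0\mathcal N_{\mu-4h}$. Since $rn\in B_{k-h}$, the cost is again $\lesssim Q^{-\eta_2h/4}$. In Cauchy–Schwarz use the majorant $\Phi(n/q^\nu)$, and then apply (F4) to the sum over $n\in\mathfrak c^{-1}$. With $s=r-r'$ and $\Lambda=\mathfrak c\mathcal O^\vee$, the square of the remaining normalized sum is
$$\lesssim Q^{-\mu}\,\mathbb E_s\sum_{m,\xi,\xi'}|\alpha_{m+s}\alpha_mc_\xi c_{\xi'}|,$$
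where the sum is restricted by
$$(\xi-\xi')m+(\xi+\theta)s\in\Lambda+q^{-\nu}\Omega.\tag{6}$$
Condition (6) and the law of $s$ are invariant under $(m,s,\xi,\xi')\mapsto(m+s,-s,\xi',\xi)$. By the AM–GM inequality, we may therefore replace the summand by $|\alpha_m|^2|c_\xi|^2$.

*Terms with $\xi'\ne\xi$.* Fix $s$ and $\xi$, and put $z=q^k(\xi-\xi')m\in\Lambda\setminus\{0\}$. We have $(\xi-\xi')m\in q^{2h}\Omega$. So $Nz\ll X$, and (6) confines $z$ to $O(Q^{2h})$ translates of $q^{k-\nu}\Omega=q^{\mu-3h}\Omega$.

The ideal $m\mathfrak c^{-1}$ divides $z\Lambda^{-1}$. Hence the total of $|\alpha_m|^2$ over pairs $(m,\xi')$ giving $z$ is $\lesssim\tau(z\Lambda^{-1})^3$. By Lemma 2, these terms contribute
$$\lesssim Q^{-\mu}Q^{2h}Q^{\mu-3h}=Q^{-h}.$$

*Terms with $\xi'=\xi$.* The sum of $|\alpha_m|^2$ is $\lesssim Q^\mu$. The event $s=0$ has probability $Q^{4h-\mu}\le Q^{-h}$.

If $s\ne0$, then $\xi s\in\Omega$, so (6) confines $\xi s$ to $O(1)$ translates of $q^{-\nu}\Omega$. By (F1) there are $O(1+Q^{\mu-3h}/Ns)$ such $\xi$. By (F2), the average of this count over $s\neq0$ is $\lesssim Q^h$. These terms therefore contribute $\lesssim Q^{-h}+Q^h\|\hat G\|_\infty^2$. ∎

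## 7. Proof of Theorem 2

**Proposition 10.** There is a constant $C_1$ with the following property. Let $w$ be of type I or II, and let $\lambda\le Z\le X^{1/C_1}$. The digit positions can be cut into at most four blocks so that
$$\Big|\Big\langle w,\bigotimes_jg_j\Big\rangle\Big|\le Z^{-1}$$
whenever all $\|g_j\|_2\le1$ and $\min_j\|\hat g_j\|_\infty\le Z^{-C_1}$.

*Proof.* Since $Z\ge\lambda$, the factors hidden in $\lesssim$ are $Z^{O(1)}$.

For type I, cut at $\lfloor\lambda/2\rfloor$. We have $\|g_0\otimes g_1\|_F\le\|g_0\|_F\|g_1\|_F$. Apply (1) and Proposition 6, with $r=1$, $\varepsilon=0$ and $R$ a large fixed power of $Z$.

For type II, use the blocks
$$[0,a),\quad[a,b),\quad[b,\lambda-3h),\quad[\lambda-3h,\lambda),\qquad b=\mu+2\rho,$$
numbered $0$ to $3$. We will choose $Q^\rho,Q^a,Q^h=Z^{O(1)}$. All required range conditions then hold if $C_1$ is large.

By Chebyshev's inequality and (2), deleting the values of modulus $>Y$ from a factor of norm at most $1$ costs $\lesssim Y^{-1/2}$. We call this truncation at $Y$.

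*Block 1.* Take $a\ge2\rho$. Truncate $g_0$ and $g_2\otimes g_3$ at $Y$ and divide each by $Y$. Since $|g_1(0)|^2\le Q^{b-a}\le Q^\mu$, Proposition 8 and Lemma 7 bound the original correlation by
$$\lesssim Y^{-1/2}+Y^2\Big(Q^{-\eta_2\rho/4}+Q^{5\rho/4}\big(Q^{-a/8}+\|\hat g_1\|_\infty^{1/4}\big)\Big).$$
Choose $Y,Q^\rho,Q^a,Z_1$, in this order, comparable to large fixed powers of $Z$. The correlation is then at most $1/(2Z)$ whenever $\|\hat g_1\|_\infty\le1/Z_1$. These choices do not depend on $h$.

*Block 2.* By the previous case, discarding the Fourier coefficients of $g_1$ of modulus at most $1/Z_1$ costs at most $1/(2Z)$. The remaining coefficients have $\ell^1$ norm at most $Z_1$. Those of $g_0$ have $\ell^1$ norm at most $Q^{a/2}$. So it suffices to show, for characters $\psi_0,\psi_1$, that
$$|\langle w,\psi_0\otimes\psi_1\otimes g_2\otimes g_3\rangle|\le(2ZZ_1Q^{a/2})^{-1}.\tag{7}$$

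Approximate $\psi_0\otimes\psi_1$ by Lemma 3. In each resulting term, truncate $g_3$ at $Y'$ and apply Proposition 9 with $G(x)=g_2(T_bx)$. We have $\|\hat G\|_\infty\le\|g_2\|_F$. By (1), the left side of (7) is
$$\lesssim Q^{-\eta_2l/4}+Q^{2l}\Big(Y'^{-1/2}+Y'\big(Q^{-\eta_2h/4}+Q^{h/2}\|\hat g_2\|_\infty^{\eta_2/5}\big)\Big).$$
Choose $Q^l,Y',Q^h$, in this order, comparable to large fixed powers of $Z$. Then (7) holds if $\|\hat g_2\|_\infty\le Z^{-C_1}$ and $C_1$ is large.

*Blocks 0 and 3.* These groups have $Z^{O(1)}$ elements, so $\|g_j\|_2\le Z^{O(1)}\|\hat g_j\|_\infty$. Cauchy–Schwarz suffices. ∎

**Proposition 11.** There is $C_2=C_2(A)$ with the following property. If $w$ is of type I or II, $f$ is $(W,A)$-splittable, and $\lambda W\le R\le X^{1/C_2}$, then
$$|\langle w,f\rangle|\lesssim R^{-1}+R^{C_2}\big(\|w\|_F\|f\|_F\big)^{\eta_2/5}.$$

*Proof.* Put $r=R^{A+1}$ and $Z=r^8R$, and take the blocks of Proposition 10. We begin with a standard low-rank tensor approximation, of Tucker type.

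Fix a block $j$. Splittability at its two endpoints gives orthogonal projections $\Pi_-$ and $\Pi_+$ of rank at most $r$. They act on functions of the digits below and above the block respectively, and each moves $f$ by at most $1/R$.

As a function of block $j$, $\Pi_-\Pi_+f$ always lies in one subspace $U_j$ of dimension at most $r^2$. So the projection $\Pi_j$ onto $U_j$, acting in that variable, moves $f$ by at most $2/R$. Hence $\tilde f=(\prod_j\Pi_j)f$ is within $8/R$ of $f$. Using orthonormal bases of the $U_j$, it is a combination of at most $r^8$ products, with coefficients of modulus at most $1$.

Let $S_j$ be the set of characters at which some basis vector of $U_j$ has a Fourier coefficient of modulus $>Z^{-C_1}$. Parseval gives $\#S_j\le r^2Z^{2C_1}$. Let $P_j$ project onto the span of $S_j$, and put $P=\prod_jP_j$. Since
$$1-P=\sum_jP_0\cdots P_{j-1}(1-P_j),$$
Proposition 10 gives $|\langle w,(1-P)\tilde f\rangle|\le4r^8/Z=4/R$. As $1-P$ is a contraction, we also have $|\langle w,(1-P)(f-\tilde f)\rangle|\lesssim1/R$.

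Finally,
$$\langle w,Pf\rangle=\sum_\chi\langle w,\chi\rangle\langle f,\bar\chi\rangle$$
is a sum over $R^{O_A(1)}$ block characters. Apply (1) to both factors. ∎

*Proof of Theorem 2.* If $\|f\|_F<1/X$, Parseval gives $\|f\|_2\le\|f\|_F^{1/2}$, which suffices. Otherwise put
$$\delta=\frac{\eta_2}{5(C_2+1)},\qquad R=\|f\|_F^{-\delta}\le X^{1/C_2}.$$
If $R<\lambda W$, the theorem is trivial. If not, apply Lemma 5 and Proposition 11, using $\|w\|_F\lesssim1$. ∎

## 8. Proof of Theorem 3

We use the classical Siegel–Walfisz theorem for Hecke characters, in its Möbius form. If a unitary Hecke character $\chi$ has infinity type $\prod_v|y_v|^{it_v}(y_v/|y_v|)^{k_v}$, put $|\chi|=\max_v(|t_v|,|k_v|)$.

> **(SW)** Fix $B>0$. If $\chi$ is a Hecke character modulo $\mathfrak r$, not necessarily primitive, and $N\mathfrak r,|\chi|\le(\log y)^B$, then
> $$\sum_{N\mathfrak n\le y}\mu_K(\mathfrak n)\chi(\mathfrak n)\ll_{K,B}y(\log y)^{-B}.$$

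This is the standard consequence, for $1/L(s,\chi)$, of the zero-free region and Siegel's bound; see [Mi] and [IK, Ch. 5].

**Lemma 12.** Every weight $w$ obtained from (3) in Lemma 5 satisfies $\|w\|_F\ll_B\lambda^{-B}$ for all $B$.

Theorem 3 follows from this lemma. It is trivial when $W>\lambda^B$. Otherwise apply Lemma 5 and Proposition 11, with $R$ a large fixed power of $\lambda$.

*Proof of Lemma 12.* We follow Davenport's division into major and minor arcs.

**Smoothing.** Fix $\Psi\in C_c^\infty(V)$ equal to $1$ on all the sets $q^{-\lambda}(\mathcal N_\lambda-\mathcal N_\lambda)$. Take the ball in Lemma 5 to contain its support. Put
$$\Sigma(\theta)=X^{-1}\sum_xw(x)\Psi(x/q^\lambda)e(\theta x).$$
The function $\mathbb E_{y\in\mathcal N_{\lambda-l}}1_{\mathcal N_\lambda}(x+y)$ is supported in $\mathcal N_\lambda-\mathcal N_\lambda$ and equals $1_{\mathcal N_\lambda}$ outside $E(\lambda,l)$. Its Fourier transform on $V/\mathcal O^\vee$ has $L^1$ norm at most $Q^{l/2}$. Hence
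$$\|w\|_F\lesssim Q^{-\eta_2l/2}+Q^{l/2}\sup|\Sigma|.$$
It therefore suffices to show $\sup|\Sigma|\ll_B\lambda^{-B}$ for all $B$.

Call $\theta$ *$L$-major* if some $\xi\in K$ has $N\mathfrak r(\xi)\le\lambda^L$ and $\|q^\lambda(\theta-\xi)\|\le\lambda^L$.

**Minor arcs.** We show that $|\Sigma(\theta)|\ge\lambda^{-B}$ forces $\theta$ to be $L$-major for some $L=L(B)$.

For type I, expand $\omega$ in (4). The resulting frequencies $\xi$ have conductors of norm $O(U)$ and coefficients $\lesssim N\mathfrak r(\xi)^{-1/2}$. As $\xi$ runs over their lifts to $K$, the points $q^\lambda\xi$ are $1$-separated. Poisson summation and the decay of $\hat\Psi$ give $|\Sigma(\theta)|\lesssim\lambda^{-L/2}$ unless $\theta$ is $L$-major.

For type II, Fourier inversion of $\Psi$ gives $\theta'$ with $\|q^\lambda(\theta-\theta')\|\le\lambda$ and
$$\Big|\sum_{m,n}\alpha_m\beta_ne(\theta'mn)\Big|\gg X\lambda^{-B}.$$
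Apply Cauchy–Schwarz in $n$ and (F4). We find at least $Q^\mu\lambda^{-O_B(1)}$ nonzero $s\in B_\mu(\mathfrak c)$ for which
$$\theta's-\xi_s\in q^{-\nu}\Omega_0\qquad\text{for some }\xi_s\in\mathfrak c\mathcal O^\vee.$$

For two such elements, $s\xi_{s'}-s'\xi_s$ lies in the fixed lattice $\mathfrak c^2\mathcal O^\vee$. Since $\mu\le\nu$, its size is at most a constant times the radius of $\Omega_0$, so it vanishes. Thus $\xi=\xi_s/s$ does not depend on $s$.

All these $s$ lie in $\mathfrak c\,\mathfrak r(\xi)$, so (F1) gives $N\mathfrak r(\xi)\le\lambda^{O_B(1)}$. By (F2), one of them has $Ns\ge Q^\mu\lambda^{-O_B(1)}$, and hence $\|q^\mu/s\|\le\lambda^{O_B(1)}$. This gives $\|q^\lambda(\theta'-\xi)\|\le\lambda^{O_B(1)}$, as required.

**Major arcs.** Fix $L$ and $B$, and let $\theta$ be $L$-major with centre $\xi$. It suffices to treat functions of ideals $w=\varphi_1*\varphi_2$, where $|\varphi_2|\le\tau$ and $\varphi_1$ is $M_2$ restricted to an ideal class and an interval of norms. The type II weights have this form. By (3), the type I weight is $M_0*M_2$ minus the type II terms, up to a negligible error.

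Put $\mathfrak r=q\,\mathfrak r(\xi)$. Write $(x)=\mathfrak g\mathfrak n$, with $\mathfrak g\mid\mathfrak r^\infty$ and $\mathfrak n$ coprime to $\mathfrak r$. By (F1), the number of $x\in B_\lambda$ with $N\mathfrak g>Z$ is
$$\ll XZ^{-1/2}\prod_{\mathfrak p\mid\mathfrak r}(1-N\mathfrak p^{-1/2})^{-1}\le XZ^{-1/2}(N\mathfrak r)^2.$$
By (F2), the number with some $|\sigma(x/q^\lambda)|\le2/Z$ is $\lesssim X/Z$.

Take $Z$ to be a large fixed power of $\lambda$. By Cauchy–Schwarz, we may discard the first set, and cut off the second smoothly, at a cost $O(\lambda^{-B})$. For each of the $O(Z)$ remaining ideals $\mathfrak g$, we must bound
$$\sum_{(\mathfrak n,\mathfrak r)=1}w(\mathfrak g\mathfrak n)\sum_{(x)=\mathfrak g\mathfrak n}\Psi_1(x/q^\lambda)e(\xi x).\tag{8}$$
Here $\Psi_1(y)$ includes the factor $e(q^\lambda(\theta-\xi)y)$. It is supported where $1/Z\le|\sigma y|\ll1$ for all $\sigma$, and its derivatives of each fixed order are $\lambda^{O(1)}$.

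Choose $x_0\in\mathcal O$ with $(x_0)=\mathfrak g\mathfrak n_0$ and $(\mathfrak n_0,\mathfrak r)=1$. Writing $x=x_0z$, the inner sum in (8) is the periodization by $\mathcal O^\times$ of
$$(y,u)\longmapsto\Psi_1(x_0y/q^\lambda)e(\xi x_0u)\qquad\text{on }V^\times\times(\mathcal O/\mathfrak r)^\times.$$
Expand it in characters trivial on $\mathcal O^\times$. Integration by parts bounds the Fourier transform by $\lambda^{O(1)}(1+|\chi|)^{-d-1}$. For $T\ge1$, the characters with $|\chi|\le T$ have measure $O(N\mathfrak r\,T^d)$.

Each such character extends to Hecke characters modulo $\mathfrak r$. Averaging over its extensions detects whether $\mathfrak n/\mathfrak n_0$ is principal. Therefore (8) is
$$\ll\lambda^{O(1)}\Big(\frac XT+\sup_{|\chi|\le T}\Big|\sum_{N(\mathfrak g\mathfrak n)\le CX}w(\mathfrak g\mathfrak n)\chi(\mathfrak n)\Big|\Big),$$
with the exponent independent of $T$. Take $T$ to be a large fixed power of $\lambda$.

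Open the convolution as $\varphi_1(\mathfrak g_1\mathfrak n_1)\varphi_2(\mathfrak g_2\mathfrak n_2)$, where $\mathfrak g_1\mathfrak g_2=\mathfrak g$. The sum over $\mathfrak n_1$ either vanishes or is, up to sign, a sum of $\mu_K\chi$ over an ideal class and an interval of norms inside $[X^{1/10}/Z,\ CX/N\mathfrak n_2]$.

Detect the class by characters and apply (SW). The sum is $O_{B'}(X\lambda^{-B'}/N\mathfrak n_2)$ for every $B'$. Summing over the other variables loses only a fixed power of $\lambda$. ∎

## 9. Examples

Let $\phi:K\to\mathbb R$ be linear, with $\phi(b_0)\notin\mathbb Q$ for some digit $b_0$. For $S\subset\mathbb N$, put
$$f(x)=\exp\Big(2\pi i\sum_{j\in S}\phi(x_j)\Big).$$
This function has rank one at every cut, and its Fourier transform is a product over digit positions.

Let $P(T)=\sum_ip_iT^i$ be the characteristic polynomial of $q$. Then
$$\sum_{i=0}^dp_i\big(\phi(b_0)+\operatorname{Tr}(\theta q^{j+i}b_0)\big)=P(1)\phi(b_0)\notin\mathbb Z.$$
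Since $0\in\mathcal D$, any $d+1$ consecutive positions in $S$ therefore contribute a factor of modulus bounded away from $1$, uniformly in $\theta$.

**Equidistribution in every field.** For $S=\mathbb N$, Theorem 2 gives a power saving for the sum of digits of primes. For the Rudin–Shapiro function, [DH, §7.2] verifies the hypotheses of Theorem 1 without using the class number. By (F2) and the prime ideal theorem for the principal class, $\mathcal N_\lambda$ contains $\gg Q^\lambda/\lambda$ primes. By Weyl's criterion, both equidistribution theorems [DH, Theorems 1 and 2] hold in every number field.

**A case outside the earlier hypotheses.** For $S=\bigcup_i[2\cdot4^i,4^{i+1})$, Theorem 2 again gives a power saving over primes. But $f(q^\kappa v)=1$ for all $v\in\mathcal N_\kappa$ when $\kappa=4^i$. The Fourier property with $c\ge1$ thus forces $\gamma$ to be bounded, so the theorems of [MR2] and [DH] give no saving, even for $K=\mathbb Q$.
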